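# The extended future tube from a convex point of view

Claude

*Autonomous unpublished manuscript*

Let $\mathcal T=\mathbb R^4+iC^+\subset\mathbb C^4$ be the future tube, where $C^+$ is the open forward cone of the Lorentz form $\langle z,z\rangle=z_0^2-z_1^2-z_2^2-z_3^2$. The complex special orthogonal group $\mathrm{SO}_4(\mathbb C)$ of this form acts diagonally on $(\mathbb C^4)^N$. The extended future tube is the domain
$$D=\mathrm{SO}_4(\mathbb C)\cdot\mathcal T^N .$$
In §3 we prove the extended future tube conjecture by linear algebra, in the following sharper form.

**Theorem 1.** *The extended future tube $D$ is a domain of holomorphy. In fact, every point outside $D$ is a zero of an $\mathrm{SO}_4(\mathbb C)$-invariant polynomial of degree at most $8$ which has no zero in $D$.*

The conjecture comes from quantum field theory (see [J], [S-W], and [K-W] for $N=2$). It was proved by Zhou ([Z]) and by Heinzner ([H]), and extended to all dimensions by Heinzner and Schützdeller ([H-S]). For a recent continuation see [Ku]. These proofs apply the minimum principle of Kiselman and Loeb ([Ki], [L]) and end with the solution of the Levi problem. They also need the orbit connectedness of $\mathcal T^N$, the invariant theoretic quotient, and exhaustion estimates modulo the real Lorentz group.

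Our proof uses none of this. The main observation is that a point lies in $D$ as soon as a certain system of *linear* matrix inequalities is solvable. For a point outside $D$ we therefore obtain a separating hyperplane, and from its coefficients we write down the polynomial as a determinant. The argument is specific to dimension four.

In [H] the conjecture is deduced from a general criterion, for which we also give a shorter proof. Let $G_{\mathbb R}$ be a connected real form of a connected complex Lie group $G$ which acts holomorphically on a Stein manifold $V$. Let $\pi:V\to V/\!/G$ be an invariant holomorphic map onto a complex space. Assume that on a dense, analytically Zariski open, $\pi$-saturated subset $V^0$ the map $\pi$ is a holomorphic fibre bundle whose fibres are $G$-orbits of one type $G/H$. Let $X\subset V$ be a $G_{\mathbb R}$-stable domain such that $Z=G\cdot X$ is $\pi$-saturated. Put $X^0=X\cap V^0$ and $Z^0=Z\cap V^0$. The complex manifolds $\Omega(z)=G\cdot z\cap X$, $z\in Z^0$, are called the *local orbits*.

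**Theorem 2.** *Let $\phi:X\to\mathbb R$ be a $G_{\mathbb R}$-invariant plurisubharmonic function which is smooth on $X^0$. Suppose that*

(i) *every local orbit is connected,*

(ii) *$\phi$ is strictly plurisubharmonic on every local orbit,*

(iii) *every sequence in a local orbit $\Omega$ on which $\phi$ is bounded above has a subsequence $(x_n)$ such that $(h_n\cdot x_n)$ converges in $\Omega$ for suitable $h_n\in G_{\mathbb R}$, and*

(iv) *$\limsup\phi(x_n)=+\infty$ whenever $x_n\in X$ and $(\pi(x_n))$ converges to a boundary point of $\pi(Z)$.*

*Then $Z$ is a Stein manifold.*

This contains Theorem 2 of [H], where (iii) is required uniformly over compact subsets of $\pi(Z^0)$. The plan of the proof, which is to minimise $\phi$ over the local orbits and to control the critical points by Morse theory, is that of [L] and [H]. The simplification is that we work near a single critical point, with the implicit function theorem. This removes the normal form of the moment map, the smoothness of its zero level, the symplectic reduction, its identification with $Z^0/G$, and the passage to a proper action.

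Theorem 2 is proved in §1 and §2. The proof of Theorem 1 in §3 is independent of these sections.

## 1. Critical points on local orbits.

In §1 and §2 the hypotheses of Theorem 2 are in force. We call $p\in X^0$ *critical* if it is a critical point of $\phi|\Omega(p)$. For such a point choose a complement $\mathfrak m$ in $\mathfrak g_{\mathbb R}$ to the isotropy algebra of $G_{\mathbb R}$ at $p$. For $(\xi,x)$ near $(0,p)$ in $\mathfrak m\times X^0$ set
$$u(\xi,x)=\phi(\exp i\xi\cdot x).$$

**Lemma 1.** (a) *The function $u(\cdot,p)$ has a critical point with positive definite Hessian at $0$.*

(b) *For $(\xi,x)$ near $(0,p)$ the map $G_{\mathbb R}\times\mathfrak m\to G\cdot x$, $(h,\eta)\mapsto h\exp i\eta\cdot x$, is a submersion along $G_{\mathbb R}\times\{\xi\}$.*

*Proof.* (a) Since $p$ is critical, so is $0$. For $0\ne\xi\in\mathfrak m$ the holomorphic curve $\zeta\mapsto\exp\zeta\xi\cdot p$ is immersed at $0$. By (ii), $\phi(\exp\zeta\xi\cdot p)$ has positive Laplacian there. By invariance this function equals $u(t\xi,p)$ with $t=\operatorname{Im}\zeta$.

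(b) The image of the differential at $(e,0)$ for $x=p$ is $\mathfrak g_{\mathbb R}\cdot p+i\mathfrak m\cdot p=\mathfrak g\cdot p$. The rank is lower semicontinuous in $(\xi,x)$ and independent of $h$, and all orbits in $V^0$ have the same dimension. $\square$

**Lemma 2.** *Every local orbit $\Omega$ contains a critical point, and every critical point in $\Omega$ is an absolute minimum of $\phi|\Omega$.*

*Proof.* The Levi form of $\phi|\Omega$ defines a $G_{\mathbb R}$-invariant metric on $\Omega$, so the flow $x\mapsto x_t$ of $-\operatorname{grad}\phi$ commutes with $G_{\mathbb R}$. It exists for all $t\ge0$. Otherwise (iii) would give points $h_n\cdot x_{t_n}$ which converge in $\Omega$ and whose remaining times of existence tend to $0$.

By (iii), $\phi|\Omega$ is bounded below. Hence $m(x)=\lim_{t\to\infty}\phi(x_t)$ exists, and $|\operatorname{grad}\phi(x_{t_n})|\to0$ for some $t_n\to\infty$. Again by (iii), we may assume that $h_n\cdot x_{t_n}\to p$ in $\Omega$. Then $p$ is critical and $m(x)=\phi(p)$.

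We show that $m$ is continuous at $x$. By Lemma 1 there are $c>0$ and an open ball $B\subset\mathfrak m$ about $0$ such that $u(\xi,p)\ge\phi(p)+c|\xi|^2$ on $B$ and $U=G_{\mathbb R}\exp iB\cdot p$ is open in $\Omega$. Put
$$U_\varepsilon=\{y\in U;\ \phi(y)<\phi(p)+\varepsilon\}.$$
Each point of $U_\varepsilon$ is a $G_{\mathbb R}$-translate of some $\exp i\xi\cdot p$ with $c|\xi|^2<\varepsilon$, and $p$ is fixed by the flow. So for small $\varepsilon$ every trajectory starting in $U_\varepsilon$ stays in $U$ for $0\le t\le1$. Since $\phi$ decreases, it stays in $U_\varepsilon$ for these $t$, and by iteration for all $t\ge0$. The trajectory of $x$ enters the open $G_{\mathbb R}$-stable set $U_\varepsilon$, and hence so does that of every $y$ near $x$. For such $y$ we get $m(x)\le m(y)<m(x)+\varepsilon$.

By (i), $m(\Omega)$ is therefore an interval. It consists of critical values of $\phi|\Omega$, so by Sard's theorem $m$ is constant. For every critical $q\in\Omega$ and every $x\in\Omega$ this gives $\phi(q)=m(q)=m(x)\le\phi(x)$. $\square$

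## 2. The minimum principle on invariant domains.

By Lemma 2, $\Psi(z)=\min\phi|\Omega(z)$ defines a $G$-invariant function on $Z^0$.

**Proposition.** *The function $\Psi$ is smooth and plurisubharmonic.*

*Proof.* Every orbit in $Z^0$ contains a critical point $p$. It is thus enough to show that $\Psi$ is smooth near $p$ and that its Levi form at $p$ is positive semidefinite.

By Lemma 1(a) of §1 and the implicit function theorem, there is a smooth map $x\mapsto\xi(x)\in\mathfrak m$ near $p$, with $\xi(p)=0$, such that $\xi(x)$ is a critical point of $u(\cdot,x)$. By Lemma 1(b) and the invariance of $\phi$, the point $\sigma(x)=\exp i\xi(x)\cdot x$ is critical. So $\Psi=\phi\circ\sigma$ by Lemma 2, and $\Psi$ is smooth.

Take holomorphic coordinates centred at $p$. Let $\ell$ be the complex linear map with values in $\mathfrak m\oplus i\mathfrak m$ such that $\operatorname{Im}\ell=d\xi(p)$. The $G$-valued map
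$$g(x)=\exp(-\operatorname{Re}\ell(x))\,\exp\ell(x)\,\exp(-i\xi(x))$$
satisfies $g(p)=e$ and $dg(p)=0$. Since $e$ is a critical point of $g\mapsto\phi(g\cdot\sigma(x))$ for each $x$, Taylor's formula gives
$$\phi(\exp\ell(x)\cdot x)=\phi(g(x)\cdot\sigma(x))=\Psi(x)+O(|x|^4).$$
The left side is plurisubharmonic, because $x\mapsto\exp\ell(x)\cdot x$ is holomorphic. It has the same Levi form at $p$ as $\Psi$. $\square$

We now use two classical facts.

**Fact 1** ([G-R]). Let $A$ be a nowhere dense analytic subset of a complex manifold. A plurisubharmonic function on the complement of $A$ which is bounded above near each point of $A$ has a plurisubharmonic extension across $A$.

**Fact 2** (the Levi problem, [D-G]). An open subset of a Stein manifold is Stein if it is locally pseudoconvex. This holds in particular if it carries a plurisubharmonic function which tends to $+\infty$ at every boundary point.

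*Proof of Theorem 2.* If $z\in Z$ and $g\cdot z\in X$, then $\Psi(w)\le\phi(g\cdot w)$ for $w\in Z^0$ near $z$. By Fact 1, $\Psi$ extends to a plurisubharmonic function on $Z$.

Suppose that $z_n\in Z$ converge to $z_0\in\partial Z$ and that $\Psi(z_n)<r$ for all $n$. Since $\{\Psi<r\}$ is open and $Z^0$ is dense, we may assume $z_n\in Z^0$. Choose $x_n\in\Omega(z_n)$ with $\phi(x_n)<r$. Then $\pi(x_n)=\pi(z_n)\to\pi(z_0)$, and $\pi(z_0)\notin\pi(Z)$ because $Z$ is saturated. This contradicts (iv). Hence Fact 2 applies. $\square$

## 3. Convex geometry of the future tube.

We use the classical matrix model of Minkowski space (see [S-W], Chapter 1). Identify $\mathbb C^4$ with $M=\mathbb C^{2\times2}$ by
$$z\mapsto\begin{pmatrix}z_0+z_3&z_1-iz_2\\ z_1+iz_2&z_0-z_3\end{pmatrix}.$$
The Lorentz form becomes the determinant, and $\mathrm{SO}_4(\mathbb C)$ becomes the group of maps $W\mapsto gWh$ with $g,h\in\mathrm{SL}_2(\mathbb C)$. The tube $\mathcal T$ becomes
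$$\mathbf H=\{W\in M;\ \operatorname{Im}W>0\},\qquad\operatorname{Im}W=\tfrac1{2i}(W-W^*).$$
This is an open convex cone, stable under $W\mapsto AWA^*$ for invertible $A$. Its elements are invertible, since $Wv=0$ implies $v^*(\operatorname{Im}W)v=0$.

Let $W^\#=(\operatorname{tr}W)I-W$ be the adjugate of $W$. It is linear in $W$, commutes with $*$, and satisfies
$$W^{\#\#}=W,\qquad(AW)^\#=W^\#A^\#,\qquad W^\#W=(\det W)I .$$
On a Hermitian matrix it interchanges the two eigenvalues. Hence $\mathbf H^\#=\mathbf H$.

In what follows $Z=(Z_1,\dots,Z_N)$ denotes a point of $M^N$. The first lemma replaces the nonlinear condition $\det A=1$ by a second set of linear inequalities.

**Lemma 1.** *If there is an $A\in M$ such that $AZ_j\in\mathbf H$ and $A^*Z_j^\#\in\mathbf H$ for all $j$, then $Z\in D$.*

*Proof.* The matrix $A$ is invertible. After multiplying it by a positive number we may assume that $d=\det A$ has modulus $1$. We have
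$$\bar d\,AZ_j=AZ_j(A^*)^\#A^*=A\,(A^*Z_j^\#)^\#A^*\in\mathbf H .$$
Adding $AZ_j$, we get $BZ_j\in\mathbf H$ for $B=(1+\bar d)A$. In particular $B$ is invertible, so
$$\det B=(1+\bar d)^2d=|1+d|^2>0 .$$
Thus $g=B/|1+d|$ lies in $\mathrm{SL}_2(\mathbb C)$, and $gZ_j\in\mathbf H$ for all $j$. $\square$

**Lemma 2.** *If $Z\notin D$, then there are positive semidefinite $P_1,\dots,P_N,Q_1,\dots,Q_N\in M$, not all zero, and an $R\in M$ such that*
$$\sum_jZ_jP_j=R,\qquad\sum_jZ_j^\#Q_j=R^*.\tag{1}$$

*Proof.* The tuples $\bigl(\operatorname{Im}(AZ_j),\operatorname{Im}(A^*Z_j^\#)\bigr)_j$, $A\in M$, form a real linear subspace of the space of $2N$-tuples of Hermitian matrices. By Lemma 1 it misses the open convex cone of positive definite tuples. So there is a real linear form which vanishes on the subspace and is positive on the cone. Represent it, by means of the trace pairing, by a Hermitian tuple $(P_j,Q_j)_j$. Positivity on the cone implies that these matrices are positive semidefinite and not all zero.

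Put $R=\sum Z_jP_j$ and $R'=\sum Z_j^\#Q_j$. Vanishing on the subspace means that for all $A\in M$
$$0=\operatorname{Im}\operatorname{tr}(AR+A^*R')=\operatorname{Im}\operatorname{tr}\bigl(A(R-R'^*)\bigr).$$
Hence $R'=R^*$. $\square$

*Proof of Theorem 1.* Let $Z\notin D$ and choose $P_j,Q_j,R$ as in Lemma 2. Put $P=\sum P_j$ and $Q=\sum Q_j$, so that $\ker P=\bigcap\ker P_j$ and $\ker Q=\bigcap\ker Q_j$. Consider the complex vector space
$$E=\{(S,T)\in M\times M;\ S=0\text{ on }\ker P,\ \ T=0\text{ on }\ker Q\}.$$
For $W\in M^N$ define
$$L_W(S,T)=\Bigl(\sum_jW_jSP_j-TR,\ \ \sum_jW_j^\#TQ_j-SR^*\Bigr).$$
By (1), $R$ vanishes on $\ker P$ and $R^*$ vanishes on $\ker Q$. So $L_W$ is an endomorphism of $E$. It is a complex affine function of $W$, and therefore
$$f(W)=\det(L_W:E\to E)$$
is a polynomial of degree at most $\dim E\le8$.

*Claim 1.* $f(Z)=0$.

Let $S$ and $T$ be the orthogonal projections onto $(\ker P)^\perp$ and $(\ker Q)^\perp$. Then $(S,T)$ is a nonzero element of $E$ with $SP_j=P_j$ and $TQ_j=Q_j$. The adjoints of the equations (1) are $R^*=\sum P_jZ_j^*$ and $R=\sum Q_j(Z_j^\#)^*$, so $SR^*=R^*$ and $TR=R$. Thus $L_Z(S,T)=(R-R,\,R^*-R^*)=0$.

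*Claim 2.* $f$ has no zero in $\mathbf H^N$.

Let $W\in\mathbf H^N$, $(S,T)\in E$ and $L_W(S,T)=0$. Multiply the two components on the left by $S^*$ and $T^*$, add, and take the imaginary part of the trace. The numbers $\operatorname{tr}(S^*TR)$ and $\operatorname{tr}(T^*SR^*)$ are complex conjugates, so they drop out and leave
$$\sum_j\operatorname{tr}\bigl(S^*(\operatorname{Im}W_j)SP_j\bigr)+\sum_j\operatorname{tr}\bigl(T^*(\operatorname{Im}W_j^\#)TQ_j\bigr)=0 .$$
The summands are the squared Hilbert–Schmidt norms of $(\operatorname{Im}W_j)^{1/2}SP_j^{1/2}$ and $(\operatorname{Im}W_j^\#)^{1/2}TQ_j^{1/2}$. Since $\operatorname{Im}W_j$ and $\operatorname{Im}W_j^\#$ are positive definite, $SP_j=TQ_j=0$ for all $j$. So $S$ vanishes on the image of $P$ as well as on its kernel, and $S=0$. Likewise $T=0$.

*Claim 3.* $f$ is invariant.

Let $W'_j=gW_jh$ with $g,h\in\mathrm{SL}_2(\mathbb C)$. Then $(W_j')^\#=h^{-1}W_j^\#g^{-1}$, which gives $L_{W'}\circ\alpha=\beta\circ L_W$ for
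$$\alpha(S,T)=(h^{-1}S,\,gT),\qquad\beta(S,T)=(gS,\,h^{-1}T).$$
On $E$ both $\alpha$ and $\beta$ are direct sums of copies of $g$ and $h^{-1}$, so they have determinant $1$. Hence $f(W')=f(W)$.

By Claims 2 and 3, $f$ has no zero in $D$. Together with Claim 1 this proves the second assertion of the theorem.

Now let $K\subset D$ be compact and let $\widehat K$ be its holomorphically convex hull in $D$, a bounded and relatively closed set. Given $Z\in\partial D$, take $f$ as above. Since $1/f$ is holomorphic on $D$, we have $|f|\ge\min_K|f|>0$ on $\widehat K$. So $Z$ is not in the closure of $\widehat K$, and $\widehat K$ is compact. Thus $D$ is holomorphically convex, that is, a domain of holomorphy. $\square$

The following statement, which is one of the inputs in [H], is now an immediate consequence.

**Corollary.** *The domain $D$ is saturated with respect to the quotient of $M^N$ defined by the invariant polynomials.* $\square$

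*Example.* For $N=1$ and $Z=rI$ with $r\ge0$ one can take $P_1=Q_1=I$ and $R=rI$. Then $f(W)=(\det W-r^2)^4$. The zero sets of these polynomials fill out the familiar cut $\langle z,z\rangle\in[0,\infty)$.

*Remark.* The tools used after Lemma 1 have a history in other settings. Jost determined the real points of $D$ by separating convex cones (see [J]). Passing from an unsolvable linear matrix inequality, by separation, to a singular pencil with matrix coefficients is a known technique for the structured singular value in control theory (see [B-G-H]). Determinants of block matrices such as $L_W$ are the standard semi-invariants of quivers (see [D-W]). Claim 2 is the usual argument for the stability of determinantal polynomials.
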